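\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\MS}{\overline{\rm MS}}
\begin{document}

\title{\bf Spin structure function $g_1^p$ at small $x$: leading double
logarithms to all orders in the dipole picture and in the $\MS$ scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The spin structure function $g_1^p$ is studied in the double logarithmic
approximation. Its two known resummations, the infrared evolution equations
and the polarized dipole equations, disagree from four loops on, and neither
gives the $\MS$ splitting functions. We show that the dipole equations omit
eikonal gluons which are softer but longer lived than the next polarized
parton. With these gluons included, they reduce exactly to the infrared
evolution equations. We then solve them in $4-2\epsilon$ dimensions. The
result is an algebraic recursion for the leading small-$x$ terms of the $\MS$
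polarized splitting functions and $g_1$ coefficient functions at every order,
for any $N_c$ and $N_f$. It reproduces the three-loop splitting matrix,
including the two entries missed by both earlier resummations. We give the
four-loop splitting and coefficient functions explicitly. All four singlet
splitting functions differ from the earlier predictions.
\end{abstract}

PACS number(s): 12.38.Cy, 12.38.Bx, 13.88.+e

$keywords$: Nucleon spin structure, small-$x$ resummation

\section{Introduction}

COMPASS has measured $g_1^p$ at very small $x$ and low $Q^2$ [1], and the
Electron-Ion Collider will reach small $x$ at perturbative $Q^2$ [2]. The spin
carried below the measured range has to be supplied by theory. Zhu and Ruan
[3] described this region by leading order DGLAP evolution with recombination
corrections, together with a vector meson term. They suggested that a long
evolution of a fitted input can stand in for the double logarithmic (DL)
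resummation. The DL terms are $\alpha_s^n\ln^{2n-2}x$ in the splitting
functions and $\alpha_s^n\ln^{2n-1}x$ in the coefficient functions. Our aim is
to determine them for every $n$.

Two resummations exist. Bartels, Ermolaev and Ryskin [4] used the infrared
evolution equations (IREE) of Kirschner and Lipatov [5], and Bl\"umlein and
Vogt [6] expanded the result into splitting functions. Kovchegov and
collaborators derived evolution equations for polarized dipoles [7,8], which
Borden and Kovchegov solved at large $N_c$ [9] and at large $N_c$ and $N_f$
[10]. Two questions remain.

The first is which resummation is right. Let $\omega$ be the Mellin variable
and $\bar a=\alpha_sN_c/2\pi$. Without quarks the two methods give
$$\Delta\gamma_{gg}=\frac{4\bar a}{\omega}+\frac{8\bar a^2}{\omega^3}
+\frac{56\bar a^3}{\omega^5}+\frac{\bar a^4}{\omega^7}\times
\begin{cases}504&\text{(IREE)}\\496&\text{(dipoles)}\end{cases}+\dots,
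\eqno(1.1)$$
and they give different intercepts. The disagreement persists with quarks
[2,10], and to our knowledge its origin has not been established.

The second is what the DL terms are in the $\MS$ scheme, in which parton
distributions are fitted. The off-diagonal three-loop splitting functions [11]
differ from those of both resummations. The difference can be absorbed in a
change of scheme [8], but this change has been inferred from the fixed order
results. The $\MS$ matrix is therefore not predicted at the next order.

We answer both questions. We find a DL region which is missing from the dipole
equations, and show that it accounts for the whole disagreement with the IREE.
The value in Eq.~(1.1) is 504. We then derive the change of scheme to all
orders. Our main result is the recursion (4.4)--(4.7), with the four-loop
predictions (5.9) and (5.13).

Section 2 sets up the corrected evolution equation, and Sec.~3 solves it. The
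$\MS$ factorization is carried out in Sec.~4. Section 5 contains the tests and
the predictions, and Sec.~6 the limits of the results and a summary.

\section{A general consideration of the helicity evolution at small $x$}

We start from the dipole equations of [7,8], in the form of Eqs.~(8)--(12) of
[10]. The virtual photon develops a parton cascade. One parton, labelled 1,
carries the polarization. It has momentum fraction $z$, and its color is
neutralized by a line 0 at transverse distance $x_{10}$. A parton 2 emitted
with fraction $z'$ at distance $x_{21}$ has a lifetime proportional to
$z'x_{21}^2$. We put
$$\rho=\ln\frac1{x_{10}^2\mu^2},\quad \rho'=\ln\frac1{x_{21}^2\mu^2},\quad
Y'=\ln(z'sx_{21}^2),\quad \sigma=\ln\frac{zs}{\mu^2}-Y,\eqno(2.1)$$
where $Y$ is the upper limit on $Y'$ set by the previous emission. One has
$\sigma\ge\rho$. At $Y'=Y$ the condition $z'<z$ reads $\rho'<\sigma$.

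We collect the amplitudes of [10] into two vectors with components $p=q,g$,
$$h(\rho,\sigma)=\frac{1}{\alpha_s\pi^2}
\begin{pmatrix}-N_cN_f(\overline\Gamma+2\Gamma_2)\\
4N_c^2(\widetilde\Gamma+2\Gamma_2)\end{pmatrix},\qquad
f(\rho)=\frac1{\alpha_s\pi^2}
\begin{pmatrix}N_f\widetilde Q\\2N_cG_2\end{pmatrix}.\eqno(2.2)$$
Both also depend on $Y$. The ordinary dipole amplitudes are
$H(\rho)=h(\rho,\rho)$. At $\rho=\ln(Q^2/\mu^2)$ and $Y=\ln(1/x)$ the vector
$f$ is $(\Delta\Sigma,\Delta G)$ in the scheme of [8].

Let $a=\alpha_s/2\pi$. Differentiating the equations of [10] with respect to
$Y$ at fixed $z$ gives
$$\partial_Y\partial_\rho f=aH,\qquad
(\partial_Y-\partial_\sigma)h=\int^{\rho}d\rho'\,aMH(\rho')
+\int_\rho^\sigma d\rho'\,aW.\eqno(2.3)$$
The integrand $W_p$ for $x_{21}\ll x_{10}$ is the sum of four terms:
$$\begin{array}{ll}
\text{polarized gluon:}&\frac12M_{pg}\,[H_g(\rho')+h_g(\rho,\rho')
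-2C_Af_g(\rho')-2C_Af_g(\rho)],\\[1mm]
\text{eikonal gluon:}&C_A{\cal E}_p-C_AM_{pg}\,[f_g(\rho')-f_g(\rho)],\\[1mm]
\text{soft quark:}&(M-A)_{pq}H_q(\rho')+A_{pq}h_q(\rho,\rho'),\\[1mm]
q\leftrightarrow g\text{ transition:}&-B_{pq}f_q(\rho').
\end{array}\eqno(2.4)$$
Thus $W=(M-A)H(\rho')+Ah(\rho,\rho')-Bf(\rho')+C_A{\cal E}$, with
$$M=\begin{pmatrix}C_F&-N_f\\2C_F&4C_A\end{pmatrix},\quad
A=\begin{pmatrix}C_F-\frac12C_A&-\frac12N_f\\C_A&2C_A\end{pmatrix},\quad
B=4A\begin{pmatrix}C_F&0\\0&C_A\end{pmatrix}.\eqno(2.5)$$
The published equations are the case $C_A=2C_F=N_c$ and
$${\cal E}=h(\rho',\rho')-h(\rho,\rho'),\eqno(2.6)$$
where the first term is the real emission and the second is the virtual one.
We take the emission kernels from these works. Four points need consideration.

(i) {\it The ordering of the emissions.} In Eq.~(2.6) the second argument has
dropped from $\sigma$ to $\rho'$. This forces all later partons to be softer
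than the eikonal gluon. To test this rule, let parton 1 emit an eikonal gluon
$e$ and a polarized parton 2, with $z_e,z_2\ll z$. In light-cone perturbation
theory their energies $E_i\propto k_{i\perp}^2/z_i$ are their inverse
lifetimes. Each vertex is that of a single emission, because parton 1 keeps
the fraction $z-z_e\simeq z$. For $E_e\ll E_2$ the denominators of the two
time orders are
$$\frac1{E_e(E_e+E_2)}\simeq\frac1{E_eE_2},\qquad
\frac1{E_2(E_e+E_2)}\simeq\frac1{E_2^2}.\eqno(2.7)$$
The first gives the product of two single emissions, and the second is power
suppressed. A virtual gluon $e$ factorizes in the same way, since it is
emitted and absorbed at times of order $1/E_e$. No ordering of $z_e$ and $z_2$
has been used. Hence the region
$$z_e\ll z_2\ll z,\qquad E_e\ll E_2\eqno(2.8)$$
has the same logarithmic integrand as the region $z_2\ll z_e$. No other graph
competes with it. The gluon $e$ cannot emit the harder parton 2, and graphs in
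which $e$ appears together with or after 2 lack the small denominator $E_e$.

The equations of [7,8] omit the region (2.8). If 2 is taken as the first step,
$e$ violates their lifetime ordering. If $e$ is the first step, 2 violates
their ordering in $z$. This would be harmless if the real and virtual terms
cancelled. They do not, because a real gluon becomes the new color neighbor of
parton 1, and $h$ depends logarithmically on the distance to the neighbor.

The argument extends to any number of emissions. When the lifetimes are
strongly ordered, each denominator is dominated by the latest parton, and the
cascade factorizes step by step in $Y$. A polarized emission replaces $z$ by
$z'$. An eikonal emission leaves $z$ unchanged. Therefore Eq.~(2.6) must be
replaced by
$${\cal E}=h(\rho',\sigma)-h(\rho,\sigma).\eqno(2.9)$$
The momentum of the neighbor is not needed as a further variable. A later
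parton which reaches the distance $x_{10}$ within a shorter lifetime is
necessarily softer than the neighbor, so it sees a Wilson line. Eikonal gluons
close to an unpolarized line do not change $x_{10}$ and cancel. The equation
for $f$ is also unchanged. Its real and virtual terms at $x_{21}\ll x_{10}$
cancel [7], and both contain $\Gamma_2=G_2(\rho,Y)$, which does not depend on
$\sigma$.

(ii) {\it Finite $N_c$.} On a dilute target the amplitude of a color singlet
cascade has the form $\sum_{j\ne1}(-T_1\cdot T_j)F(x_{1j})$, where $T_j$ are
the color charges. Each emission in Eq.~(2.4) preserves this form.

For the eikonal gluon this is the usual BFKL color algebra, which gives
exactly $C_A$. A polarized gluon attached to lines 1 and $l$, and scattering
together with line $j$, has the color factor $if^{abc}T_l^bT_j^cT_1^a$. For
three different lines this is anti-Hermitian and cancels against the mirror
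graph. Otherwise it reduces to $\pm\frac12C_A\,T_1\cdot T_j$ or
$\pm\frac12C_A\,T_1\cdot T_l$. The gluon terms in Eq.~(2.4) are thus exact in
$N_c$, when $h_g$ is read as $(N_c^2-1)/\alpha_s\pi^2$ times the adjoint
dipole amplitude.

A soft quark is emitted and absorbed by line 1, with the one-loop weight
$M_{pq}$. For $x_{21}\ll x_{10}$ the distant lines see the projection of its
charge $T_2$ on the charge $T_1$ of its parent. (The $d^{abc}$ projection
cancels between quarks and antiquarks.) The large dipoles therefore take the
fraction $T_2\cdot T_1/C_F$ of this weight. Now $T_2\cdot T_1$ equals
$C_F-C_A/2$ for a parent quark and $C_A/2$ for a parent gluon. This gives the
first column of $A$.

In a transition the soft quark attaches to line 1 and the soft gluon to any
line $l$. The color factor is a multiple of $T_1\cdot T_l$, so the sum over
$l$ vanishes for $x_{21}\gg x_{10}$. For $x_{21}\ll x_{10}$ one obtains a
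constant times the quark distribution $f_q(\rho')$. We fix the two constants
$B_{qq}$ and $B_{gq}$ by matching. Section 5 shows that the two-loop splitting
matrix is $M^2-B$, and its known value [12] gives Eq.~(2.5). Nothing beyond
two loops is used as input.

(iii) {\it The target and the photon.} The partons of the target enter through
an input $f_0(Y)$ at the lower end of $\rho$. They scatter like the evolved
partons with $\rho'<\rho$, so the Born term of $h$ is $Mf_0$. Together with
the first integral in Eq.~(2.3) it gives $M\partial_Yf(\rho)$.

We write the singlet part of $g_1^p$ as $\frac12\langle e_q^2\rangle\,g$.
Equation (12) of [10], with the Born term added, reads
$$g=f_{0q}+\int_0^YdY'\int^{\rho+Y-Y'}d\rho'\,aH_q(\rho',Y'),\qquad
\rho=\ln\frac{Q^2}{\mu^2}.\eqno(2.10)$$
The non-singlet part follows from the $qq$ entries at $N_f=0$. As in [4,7],
both photons couple to the same quark line. The other graphs are proportional
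to $\sum_qe_q$ and vanish for three flavors.

(iv) {\it The number of dimensions.} In $4-2\epsilon$ dimensions the measure
$d\rho'$ of each emission acquires the factor $e^{-\epsilon\rho'}$. We allow
for this by letting $a$ depend on $\rho'$. In DL counting
$a\sim\omega^2\sim\epsilon^2$. The running of the coupling and the
${\cal O}(\epsilon)$ parts of the vertices, including those which depend on
the $\gamma_5$ prescription, are then subleading.

After the transformation $\int_0^\infty dY\,e^{-\omega Y}$ we arrive at
$$\begin{aligned}(\omega-\partial_\sigma)h(\rho,\sigma)=\omega Mf(\sigma)
+\int_\rho^\sigma d\rho'\,a(\rho')\Big\{&A\,[h(\rho,\rho')-H(\rho')]-Bf(\rho')\\
&+C_A\,[h(\rho',\sigma)-h(\rho,\sigma)]\Big\},\end{aligned}\eqno(2.11)$$
$$\omega\,\partial_\rho f=a(\rho)H,\qquad
(\omega-\partial_\rho)\,g=\omega f_q.\eqno(2.12)$$
No further approximation is made below.

\section{Contributions of the eikonal gluons}

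We solve Eqs.~(2.11) and (2.12) as power series in the coupling. In the
underlying integral equations $(\omega-\partial_\sigma)^{-1}$ acts as
$\phi(\sigma)\to\int_0^\infty dt\,e^{-\omega t}\phi(\sigma+t)$. This converges
at each order for large enough ${\rm Re}\,\omega$, and it makes the solution
of each equation below unique.

Differentiate Eq.~(2.11) with respect to $\rho$. Both square brackets vanish
at $\rho'=\rho$, so
$$L\,\partial_\rho h=a(\rho)Bf(\rho),\eqno(3.1)$$
where
$$L\phi=(\omega-\partial_\sigma+C_A\tau)\phi(\rho,\sigma)
-A\int_\rho^\sigma d\rho'a(\rho')\phi(\rho,\rho'),\quad
\tau=\int_\rho^\sigma d\rho'a(\rho').\eqno(3.2)$$
Define the matrix $R(\rho,\sigma)$ by $LR=1$, and let $r(\rho)=R(\rho,\rho)$.
Both commute with $A$. The right side of Eq.~(3.1) does not depend on
$\sigma$, hence $\partial_\rho h=a(\rho)RBf(\rho)$.

At $\sigma=\rho$, Eq.~(2.11) gives $\partial_\sigma h=\omega H-\omega Mf$.
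Adding the two partial derivatives, we find
$(\omega-\partial_\rho)H=(\omega M-arB)f$. With Eq.~(2.12) this becomes an
ordinary differential equation,
$$(\omega-\partial_\rho)\frac{\partial_\rho f}{a}
=\Big(M-\frac a\omega\,rB\Big)f.\eqno(3.3)$$
Let $K(\rho)$ be the power series solution of
$$(\omega-\partial_\rho)\frac Ka=M-\frac a\omega\,rB+\frac{K^2}a.\eqno(3.4)$$
Then $D=(\partial_\rho f-Kf)/a$ obeys $(\omega-\partial_\rho)D=KD$. Since
$K={\cal O}(a)$, $D$ vanishes order by order. Thus $f$ obeys the DGLAP
equation $\partial_\rho f=Kf$.

To find $r$, differentiate $LR=1$ with respect to $\rho$ and $\omega$:
$$L\,\partial_\rho R=a(\rho)(C_AR-Ar),\qquad L\,\partial_\omega R=-R.$$
By uniqueness $\partial_\rho R=-a(\rho)(C_A\partial_\omega R+RAr)$. At
$\sigma=\rho$ we also have $\partial_\sigma R=\omega r-1$. The sum of the two
gives
$$(\omega-\partial_\rho)\,r=1+aC_A\,\partial_\omega r+aAr^2.\eqno(3.5)$$

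For constant $a$ the $\rho$ derivatives in Eqs.~(3.4) and (3.5) drop out. With
$K_8=arA$ they read
$$\omega K=aM-\frac{4a}\omega K_8\begin{pmatrix}C_F&0\\0&C_A\end{pmatrix}+K^2,
\qquad\omega K_8=aA+aC_A\,\partial_\omega K_8+K_8^2.\eqno(3.6)$$
These are exactly the singlet and octet IREE, Eqs.~(9)--(11) of [6], with
$F_0=8\pi^2K$ and $F_8=8\pi^2K_8$. Equation (2.12) gives
$g=(1,0)\,\omega(\omega-K)^{-1}(Q^2/\mu^2)^Kf_0$, which is the structure
function of [4]. The corrected dipole equations therefore agree with the IREE
to all orders. At large $N_c$ and $N_f$ this conclusion does not use point
(ii), and no constant has been adjusted.

Equations (3.4) and (3.5) with variable $a$ also follow from the argument of
[4,5], if the softest parton is given the weight $a(\rho)$. The derivative
with respect to the infrared cutoff then acts as $\omega-\partial_\rho$. This
is a second route to them at finite $N_c$.

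The same calculation solves the published equations. Using Eq.~(2.6) amounts
to replacing $A$ by $A-C_A$ in Eq.~(2.11), at fixed $B$, and dropping the last
bracket. For constant $a$, Eq.~(3.5) is then replaced by
$$\omega r=1+a(A-C_A)r^2.\eqno(3.7)$$
Without quarks $M=4C_A$, $A=2C_A$ and $B=8C_A^2$. Equation (3.5) gives
$r=\omega/(\omega^2-\bar a)$, while Eq.~(3.7) gives
$r=(\omega-\sqrt{\omega^2-4\bar a})/2\bar a$. Consequently
$$K(\omega-K)=4\bar a\,\frac{\omega^2-3\bar a}{\omega^2-\bar a}
\qquad\text{or}\qquad
K(\omega-K)=4\bar a\sqrt{1-\frac{4\bar a}{\omega^2}}.\eqno(3.8)$$
The second form is the result of [9], and the two expand to the two series in
Eq.~(1.1). The rightmost branch point of the first form solves
$\omega^4-17\bar a\omega^2+48\bar a^2=0$. The region (2.8) thus moves the
dipole intercept from $3.66074\sqrt{\bar a}$ to the IREE value
$[\bar a(17+\sqrt{97})/2]^{1/2}=3.66394\sqrt{\bar a}$.

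\section{Contributions of the collinear region}

The kernel $K$ belongs to a scheme with a transverse cutoff. To reach the
$\MS$ scheme we compute $g$ for massless parton targets with no cutoff, and
factorize its collinear poles. We take $a(\rho)=a(0)e^{-\epsilon\rho}$ with
$\epsilon<0$. Now $f$ is a matrix which tends to 1 as $\rho\to-\infty$, and
$g$ is a row vector. We write $a$ for $a(\rho)$, so that
$\partial_\rho=-\epsilon a\partial_a$.

The matrix $r$ can be found in closed form. Since
$\partial_\sigma\tau=a-\epsilon\tau$, the expansion $R=\sum_mR_m\tau^m/m!$
turns $LR=1$ into
$$\omega R_0-aR_1=1,\qquad
(\omega+m\epsilon)R_m-aR_{m+1}=(A-mC_A)R_{m-1}\quad(m\ge1).\eqno(4.1)$$
Therefore
$$r=R_0=\cfrac1{\omega-\cfrac{a(A-C_A)}{\omega+\epsilon-
\cfrac{a(A-2C_A)}{\omega+2\epsilon-\cdots}}}\ .\eqno(4.2)$$

From here on we set $\omega=1$. It is restored by $a\to a/\omega^2$ and
$\epsilon\to\epsilon/\omega$, with an overall factor $\omega$ in the evolution
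kernels. A subscript $n$ denotes the coefficient of $a^n$. Equation (4.2)
gives $r_0=1$ and
$$r_1=\frac{A-C_A}{1+\epsilon},\qquad
r_2=\frac{(A-C_A)^2}{(1+\epsilon)^2}
+\frac{(A-C_A)(A-2C_A)}{(1+\epsilon)^2(1+2\epsilon)}.\eqno(4.3)$$
Equation (3.4) becomes
$$K_1=M,\qquad[1+(n-1)\epsilon]\,K_n=\sum_{j=1}^{n-1}K_jK_{n-j}-r_{n-2}B
\quad(n\ge2).\eqno(4.4)$$
Every $K_n$ is regular at $\epsilon=0$.

Minimal subtraction means $g=c\,Z$, where $c(a,\epsilon)$ is regular at
$\epsilon=0$, $Z=1+{\cal O}(a)$, and $\partial_\rho Z=\gamma(a)Z$ with
$\gamma$ independent of $\epsilon$. Then $\gamma$ is the $\MS$ splitting
matrix, and $c(a,0)=(c_q,c_g)$ contains the coefficient functions. To
construct them, put $f=UZ$ with $U_0=1$. The equation $\partial_\rho f=Kf$
requires $KU=U\gamma-\epsilon a\partial_aU$. At order $a^n$ this says
$\gamma_n-n\epsilon U_n=S_n$, where
$$S_n(\epsilon)=K_n+\sum_{j=1}^{n-1}(K_{n-j}U_j-U_j\gamma_{n-j}).\eqno(4.5)$$
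If the lower $U_j$ are regular, so is $S_n$. There is then exactly one
solution with $U_n$ regular and $\gamma_n$ independent of $\epsilon$:
$$\gamma_n=S_n(0),\qquad U_n=\frac{S_n(0)-S_n(\epsilon)}{n\epsilon}.
\eqno(4.6)$$
Finally, inserting $g=cZ$ into Eq.~(2.12) gives
$$c_0=(1,0),\qquad(1+n\epsilon)\,c_n=c_0U_n+\sum_{j=0}^{n-1}c_j\gamma_{n-j}.
\eqno(4.7)$$
All $c_n$ are regular, so $g$ factorizes as required.

This factorization of $g$ is the only one. Suppose that $c_j$ and $\gamma_j$
are known for $j<n$. At order $a^n$ the simple pole of $g$ fixes the upper row
of $\gamma_n$, and the regular part fixes $c_n$. In the double pole at order
$a^{n+1}$ the only unknown is $c_0M\gamma_n/[n(n+1)]$. It fixes the lower row,
because $M_{qg}\ne0$. Equations (4.2) and (4.4)--(4.7) therefore give the
$\MS$ quantities at every order. They hold equally after any finite
renormalization less singular than $a^n/\omega^{2n}$, such as the customary
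one for $\gamma_5$ [11].

Two properties follow to all orders. At $\epsilon=0$ we have
$\gamma=U^{-1}KU$, so the eigenvalues of $\gamma$ are those of the IREE. For
$C_F=C_A$ we have $A=M/2$ and $B=2C_AM$, so all matrices commute and
$\gamma=K|_{\epsilon=0}$. Hence the difference between the two schemes always
contains the factor $C_A-C_F$.

\section{Predictions for the splitting and coefficient functions of $g_1^p$}

We use the standard expansion in $\alpha_s/4\pi$. At $n$ loops the leading
terms in $x$ space are
$$\Delta P^{(n-1)}=\frac{2^n\gamma_n}{(2n-2)!}\ln^{2n-2}x,\qquad
\Delta c^{(n)}=-\frac{2^nc_n|_{\epsilon=0}}{(2n-1)!}\ln^{2n-1}x.\eqno(5.1)$$
Let $k_n=K_n|_{\epsilon=0}$. From Eqs.~(4.3) and (4.4),
$$\begin{gathered}k_2=M^2-B,\qquad k_3=\{M,k_2\}-(A-C_A)B,\\
k_4=\{M,k_3\}+k_2^2-(A-C_A)(2A-3C_A)B.\end{gathered}\eqno(5.2)$$
These are the IREE coefficients. They equal $\frac12$, 3 and 45 times the
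matrices in Eqs.~(13), (14) and (15) of [6].

At finite $\epsilon$ one has $K_2=k_2/(1+\epsilon)$ and
$K_3=k_3/[(1+\epsilon)(1+2\epsilon)]$. The recursion gives $U_1=0$ and
$$U_2=\frac{k_2}{2(1+\epsilon)},\qquad
U_3=\frac{(3+2\epsilon)\,k_3}{3(1+\epsilon)(1+2\epsilon)}
+\frac{[M,k_2]}{6(1+\epsilon)}.\eqno(5.3)$$
It also gives $\gamma_1=M$, $\gamma_2=k_2$ and
$$\gamma_3=k_3+\tfrac12[M,k_2],\qquad
\gamma_4=k_4+[M,k_3]+\tfrac16[M,[M,k_2]].\eqno(5.4)$$
The commutators are
$$\begin{gathered}{}[M,k_2]=4C_F(C_A-C_F)J,\\
[M,k_3]=2(C_A-C_F)(2C_A^2+5C_AC_F+4C_F^2-N_fC_A)J,\\
J=\begin{pmatrix}0&N_f\\2C_F&0\end{pmatrix},\qquad
[M,J]=\begin{pmatrix}-4N_fC_F&N_f(C_F-4C_A)\\2C_F(4C_A-C_F)&4N_fC_F
\end{pmatrix}.\end{gathered}\eqno(5.5)$$

We first compare with the three-loop splitting functions. The diagonal entries
of $\gamma_3$ are those of $k_3$, which are known to agree with [11]. The
off-diagonal entries are
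$$\begin{aligned}\gamma_{3,qg}&=-N_f(15C_A^2+4C_AC_F-4N_fC_F),\\
\gamma_{3,gq}&=2C_F(15C_A^2+8C_AC_F-4C_F^2-4N_fC_F).\end{aligned}\eqno(5.6)$$
For $N_c=3$ this gives
$$\Delta P^{(2)}_{qg}=\Big(-\frac{151}3N_f+\frac{16}9N_f^2\Big)\ln^4x,\quad
\Delta P^{(2)}_{gq}=\Big(\frac{11512}{81}-\frac{128}{27}N_f\Big)\ln^4x,
\eqno(5.7)$$
in agreement with the full calculation [11]. The IREE kernel has $-1399/27$
and $11192/81$ in place of $-151/3$ and $11512/81$.

The ordering rule can be tested at four loops in the non-singlet sector, where
the commutators vanish. Equation (5.2) gives the IREE value
$$\gamma_{4,ns}=C_F(12C_A^3-40C_A^2C_F+44C_AC_F^2-19C_F^3).\eqno(5.8)$$
This agrees with the exact four-loop result [13], as given in Eq.~(3.16) of
[14]. For $N_c=3$ the coefficient of $\ln^6x$ is $3632/3645\simeq0.996$. With
the rule (2.6), Eq.~(3.7) gives $r_2=2(A-C_A)^2$, which shifts $k_4$ by
$-C_A(A-C_A)B$. The coefficient would then be $2948/3645\simeq0.809$, which
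the exact result excludes. The non-singlet $B$ vanishes at large $N_c$, so
this test was not available to the earlier dipole calculations. For gluons the
same shift is $-8C_A^4$, as in Eq.~(1.1).

We now predict the four-loop singlet matrix,
$\Delta P^{(3)}=\frac1{45}\gamma_4\ln^6x+{\cal O}(\ln^5x)$. From
Eqs.~(5.2), (5.4) and (5.5),
$$\begin{aligned}
\gamma_{4,qq}={}&\gamma_{4,ns}
-N_fC_F\big(74C_A^2+\tfrac{140}3C_AC_F-\tfrac{14}3C_F^2\big)+20N_f^2C_F^2,\\
\gamma_{4,qg}={}&-N_f\big(124C_A^3+\tfrac{152}3C_A^2C_F+\tfrac23C_AC_F^2
-\tfrac{19}3C_F^3\big)\\&-N_f^2\big(6C_A^2-56C_AC_F-20C_F^2\big),\\
\gamma_{4,gq}={}&2C_F\big(132C_A^3+\tfrac{188}3C_A^2C_F-\tfrac{10}3C_AC_F^2
-\tfrac{67}3C_F^3\big)\\&+4N_fC_F\big(C_A^2-26C_AC_F-10C_F^2\big),\\
\gamma_{4,gg}={}&504C_A^4+N_f\big(20C_A^3-288C_A^2C_F-\tfrac{184}3C_AC_F^2
+\tfrac{10}3C_F^3\big)+20N_f^2C_F^2.
\end{aligned}\eqno(5.9)$$
At this order the diagonal entries also depart from the IREE. For $N_c=N_f=3$
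the coefficients of $\ln^6x$ are as follows.
\begin{center}
\begin{tabular}{lcccc}\hline
&$qq$&$qg$&$gq$&$gg$\\\hline
IREE, Table 1 of [6]&$-66.42$&$-228.83$&$203.40$&$698.10$\\
$\MS$, Eq.~(5.9)&$-66.95$&$-221.86$&$211.47$&$698.63$\\\hline
\end{tabular}
\end{center}

We turn to the coefficient functions. At $\epsilon=0$, Eq.~(4.7) gives
$$\begin{gathered}c_1=c_0M,\qquad c_2=c_0\big(M^2+\tfrac32k_2\big),\\
c_3=c_0\big(M^3+\tfrac53Mk_2+\tfrac56k_2M+2k_3\big).\end{gathered}
\eqno(5.10)$$
In $x$ space,
$$\begin{aligned}
\Delta c_q^{(2)}&=C_F\big(\tfrac73C_F-2C_A+\tfrac{10}3N_f\big)\ln^3x,\\
\Delta c_g^{(2)}&=N_f\big(\tfrac{14}3C_A+\tfrac53C_F\big)\ln^3x,\\
\Delta c_q^{(3)}&=C_F\big[\tfrac25C_A^2-\tfrac{29}{15}C_AC_F
+\tfrac{53}{30}C_F^2+2N_f(C_A+C_F)\big]\ln^5x,\\
\Delta c_g^{(3)}&=N_f\big(\tfrac{22}5C_A^2+\tfrac{73}{45}C_AC_F
-\tfrac{23}{90}C_F^2-N_fC_F\big)\ln^5x.
\end{aligned}\eqno(5.11)$$
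The two-loop terms agree with [15]. The $N_f$-independent three-loop term
agrees with that of $F_3$ [16], which has the same non-singlet coefficient
function apart from the $d^{abc}d_{abc}$ graphs. The remaining three-loop
terms can be tested against [17]. We have not made that comparison.

At four loops we need $S_4=K_4+[M,U_3]+K_2U_2-U_2k_2$ to first order in
$\epsilon$. Equations (4.3), (4.4) and (5.3) give
$$4U_4|_{\epsilon=0}=7k_4-\{M,k_3\}-\tfrac32k_2^2+2(A-C_A)^2B
+\tfrac73[M,k_3]+\tfrac16[M,[M,k_2]].\eqno(5.12)$$
We then predict $\Delta c^{(4)}=-\frac1{315}c_4\ln^7x+{\cal O}(\ln^6x)$, with
$$\begin{aligned}
c_{4,q}={}&C_F\big(\tfrac{123}4C_A^3-\tfrac{211}2C_A^2C_F
+\tfrac{275}2C_AC_F^2-\tfrac{597}8C_F^3\big)\\
&-N_fC_F\big(\tfrac{749}2C_A^2+252C_AC_F-\tfrac74C_F^2\big)
+\tfrac{195}2N_f^2C_F^2,\\
c_{4,g}={}&-N_f\big(\tfrac{8255}{12}C_A^3+\tfrac{1561}6C_A^2C_F
+\tfrac{109}6C_AC_F^2-\tfrac{429}8C_F^3\big)\\
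&-N_f^2\big(\tfrac{91}6C_A^2-\tfrac{1651}6C_AC_F-\tfrac{195}2C_F^2\big).
\end{aligned}\eqno(5.13)$$
Higher orders require only further products of $2\times2$ matrices.

\section{Discussions}

Several ideas used here come from other problems. Ordering in lifetime is
familiar from unpolarized evolution [18], where soft gluons outside the
strongly ordered region are known to give Sudakov logarithms [19]. Vogt and
collaborators obtained $\MS$ double logarithms from unfactorized structure
functions in $4-2\epsilon$ dimensions [20]. Their method does not cover the
leading terms of odd-spin quantities such as $g_1$ (see also [14]). The
additional ingredient needed for these terms is the matrix (4.2). A different
origin of the disagreement (1.1) was considered in Appendix A of [9], but
Sec.~3 shows that the region (2.8) accounts for all of it. The two-gluon state
recently added to the IREE [21] concerns the unpolarized valence distribution,
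which is a different channel.

The DGLAP kernel used in [3] contains only $\gamma_1$ of the series found
here. A fitted input can imitate the other terms at one value of $Q^2$. It
cannot reproduce their $Q^2$ dependence, which is governed by the eigenvalues
of $\gamma$, and these do not depend on the input.

Our results have the usual status of DL resummations. Equation (2.11) rests on
an analysis of the leading regions and on the kernels of [7,8], with two
constants matched at two loops. Its solution is exact. We have not treated the
running coupling, saturation [22], or the vector meson component of [3], which
matters at $Q^2<1~{\rm GeV}^2$. Subleading logarithms can be large at
accessible $x$ [6], so the leading terms alone should not be compared with
data. They fix the small-$x$ end of each perturbative order.

In summary, an eikonal gluon limits the lifetime of the later partons but not
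their momentum. With this rule the dipole equations and the IREE give the same
$g_1^p$ at small $x$. Their solution in $4-2\epsilon$ dimensions determines
the leading double logarithms of the $\MS$ splitting and coefficient functions
to all orders. The predictions (5.9) and (5.13) can be checked by future
four-loop calculations of polarized deep inelastic scattering.

\end{document}
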